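\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exa}[teor]{Example}

\newcommand{\bE}{{\bf E}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ghat}{\hat{G}}
\newcommand{\hf}{\hat{f}}
\newcommand{\hh}{\hat{h}}

\begin{document}
\title{An inverse theorem for the Donoho-Stark uncertainty principle and its optimal sharpening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a nonzero function on a finite abelian group $G$, over any field that admits a Fourier transform. Call $f$ reduced if neither $\supp(f)$ nor $\supp(\hf)$ lies in a coset of a proper subgroup; every function arises from a reduced one. We prove that once $|G|$ exceeds an absolute constant, every reduced $f$ satisfies
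$$(|\supp(f)|+2)(|\supp(\hf)|+2)\geq 4|G|.$$
Equality holds for an infinite family, and the inequality can fail in small groups. The earlier sharpening of the Donoho-Stark principle by Feng, Hollmann and Xiang has leading term $|G|$. Our main tool is an inverse theorem: if $|\supp(f)||\supp(\hf)|\leq K|G|$, then $f$ is a linear combination of a number, bounded in terms of $K$, of characters restricted to cosets.
\end{abstract}

\section{Introduction}\label{int}

Let $G$ be a finite abelian group of order $n$, and let $f$ be a nonzero function on $G$. Write $S$ and $N$ for the supports of $f$ and of its Fourier transform, and put $k=|S|$ and $l=|N|$. The Donoho-Stark uncertainty principle is the inequality $kl\geq n$ \cite{mat,ds,smi}. Feng, Hollmann and Xiang \cite{fhx} derived it from the shift bound of Van Lint and Wilson \cite{lw}, over every field that admits a Fourier transform, and strengthened it to
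\begin{equation}\label{Efhx}
kl\geq n+k-|H(S)|,\qquad kl\geq n+l-|H(N)|,
\end{equation}
where $H(\cdot)$ denotes the stabilizer of a set under translation. When $k$ and $l$ are both large, the gain in (\ref{Efhx}) is of lower order. We show that the leading term can be multiplied by four, and by no larger constant.

Call $f$ {\em reduced\/} if neither $S$ nor $N$ lies in a coset of a proper subgroup. Section~\ref{pre} explains how every function is obtained from a reduced one. In Section~\ref{cov} a short count gives $(k+1)l\geq 2n$ for all reduced $f$. This already implies (\ref{Efhx}), yields the list of its equality cases, and shows that $kl$ never lies strictly between $n$ and $4n/3$.

To go further we need to understand all functions with $kl\leq Kn$, for an arbitrary constant $K$. In Section~\ref{shi} we develop a randomized form of shifting, and in Section~\ref{inv} we use it to prove an inverse theorem: such a function is a sum of boundedly many functions that attain equality in the Donoho-Stark principle. A version of this theorem holds for all finite groups and all fields. It answers a question of Bir\'o and Lev \cite{bl}. It also shows that in groups of prime order $kl/n$ tends to infinity with $\min(k,l)$, uniformly in the field.

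Section~\ref{opt} contains our main result, Theorem~\ref{Tmain}: there is an absolute constant $n^*$ such that every reduced function with $n\geq n^*$ satisfies
$$(k+2)(l+2)\geq 4n .$$
This bound is attained for every pair of even numbers $k,l\geq 4$, and it is false without a lower bound on $n$. The proof uses compactness and gives no value for $n^*$.

\section{Preliminaries}\label{pre}

Unless we say otherwise, $(G,+)$ is abelian of order $n$, and $\bE$ is a field whose characteristic does not divide $n$ and which contains a primitive $\exp(G)$-th root of unity. Functions with values in a subfield are regarded as $\bE$-valued. The group $\Ghat$ of $\bE$-valued characters is written additively, $H^\perp$ is the annihilator of a subgroup $H$, and $I_A$ is the indicator function of a set $A$. We put $\hf(\chi)=\sum_x f(x)\chi(-x)$ and keep the notation $S,N,k,l$. The {\em dual\/} of a statement is obtained by applying it to $\hf$ on $\Ghat$.

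The translates $\tau_xf:y\mapsto f(y-x)$ span the ideal, or abelian code, generated by $f$ in $\bE[G]$. The characters in $N$ form a basis of this code, so its dimension is $l$.

A function $c\chi I_{a+H}$, with $c\neq0$, $\chi\in\Ghat$ and $H$ a subgroup, is called {\em extremal}. Its transform has support $\chi+H^\perp$. We use the Donoho-Stark principle in the form proved in \cite{fhx}: over every such field $\bE$ we have $kl\geq n$, with equality precisely for extremal $f$.

Define
$$P=\langle N-N\rangle^\perp,\qquad Q=\langle S-S\rangle,\qquad h=|P|,\qquad \hh=|Q^\perp|.$$
We have $x\in P$ exactly when $\tau_xf$ is a multiple of $f$. Hence $P\subseteq H(S)\subseteq Q$, and dually $Q^\perp\subseteq H(N)$. The function $f$ is reduced exactly when $h=\hh=1$.

After a translation and a multiplication by a character we may assume that $0\in S$ and $0\in N$. Then $f$ is supported on $Q$ and is constant on the cosets of $P$, so it induces a reduced function $f_0$ on $Q/P$. The parameters $n_0,k_0,l_0,S_0$ of $f_0$ satisfy
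\begin{equation}\label{Ered}
n=h\hh n_0,\qquad k=hk_0,\qquad l=\hh l_0,\qquad |H(S)|=h|H(S_0)|.
\end{equation}
If $n_0=1$, then $f$ is extremal. Otherwise $k_0,l_0\geq2$.

\begin{lem}\label{Lbin}
Suppose that $N-N$ generates $\Ghat$ and that $N\subseteq(\chi_1+H^\perp)\cup(\chi_2+H^\perp)$. On each coset of $H$ the function $f$ has the form $c_1\chi_1+c_2\chi_2$. Any such combination with $(c_1,c_2)\neq(0,0)$ has at most one zero on each coset of $H$.
\end{lem}
\begin{proof}
The first claim follows from Fourier inversion. If $x$ and $y$ are zeros with $x-y\in H$, then $\chi_1(x-y)=\chi_2(x-y)$. So all characters in $N$ agree at $x-y$, and $x-y\in P=\{0\}$.
\end{proof}

\section{A covering bound for abelian codes}\label{cov}

The problem of describing equality in (\ref{Efhx}) was posed in \cite{fhx}. Chen, Fan and Luo \cite{cfl} extended (\ref{Efhx}) to transitive $G$-sets, refined it by multiplying the term $k$ by a certain codimension, and gave a linear-algebraic criterion for equality. For complex functions, Massouli\'e \cite{mas} recently studied the range $kl\leq(1+\epsilon)n$ with $\epsilon$ small. The next lemma doubles the leading term in (\ref{Efhx}), and it will show that this range contains only extremal functions.

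\begin{lem}\label{Lcov}
Let $C$ be the span of a set $N\subseteq\Ghat$ such that $N-N$ generates $\Ghat$. Every basis $c_1,\ldots,c_l$ of $C$ satisfies
$$\sum_{i=1}^l(|\supp(c_i)|+1)\geq 2n.$$
If equality holds, then no point lies in three of the supports.
\end{lem}
\begin{proof}
Evaluation at a point of $G$ is a nonzero functional on $C$. If the evaluations at $x$ and $y$ are proportional, then all characters in $N$ agree at $x-y$, so $x=y$. Hence every point lies in some support, and for each $i$ at most one point lies in $\supp(c_i)$ alone. All remaining points are counted at least twice in $\sum_i|\supp(c_i)|$.
\end{proof}

\begin{teor}\label{Ttwo}
Every nonzero $f$ satisfies
$$(k+h)\,l\geq 2n,\qquad k\,(l+\hh)\geq 2n .$$
If $f$ is reduced and $n>1$, then equality holds in the first inequality if and only if $l=2$ and $k=n-1$.
\end{teor}
\begin{proof}
By (\ref{Ered}) and duality it suffices to treat the first inequality for reduced $f$. It follows from Lemma~\ref{Lcov}, applied to a basis of translates of $f$.

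Suppose that $(k+1)l=2n$ and $n>1$, so that $k,l\geq2$. We must show that $l\leq2$. If $k=2$, the dual of Lemma~\ref{Lbin} gives $l\geq n-1$, so $n\leq3$ and $l\leq 2$.

Let $k\geq3$. The $k$ translates $\tau_{-s}f$, $s\in S$, are nonzero at $0$ and pairwise nonproportional. Any three independent ones could be extended to a basis of translates, so by Lemma~\ref{Lcov} they span a space of dimension two. Hence at most one of them vanishes at any given point of $S-S$, the union of their supports. This gives $(k-1)|S-S|\leq k^2$, that is, $|S-S|\leq k+1$. Any two of the sets $S-s$ therefore share at least $k-1$ points, so $|S\cap(S+d)|>k/2$ for all $d\in S-S$. It follows that $S+d$ meets $S+d'$ for all $d,d'\in S-S$. Thus $S-S$ is a subgroup, and it must be $G$. So $n\leq k+1$ and $l\leq2$.
\end{proof}

\begin{cor}\label{Cgap}
(i) Either $f$ is extremal or $kl\geq 4n/3$.\\
(ii) The inequalities (\ref{Efhx}) hold. The first is an equality if and only if $f$ is extremal, or $l=2$ and $k<n$. The second is an equality if and only if $f$ is extremal, or $k=2$ and $l<n$.
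\end{cor}
\begin{proof}
Both parts are clear for extremal $f$, so let $k_0,l_0\geq2$. Theorem~\ref{Ttwo} gives $kl/n\geq 2k_0/(k_0+1)\geq4/3$. It also gives
$$2(k_0l_0-n_0-k_0+1)\geq(k_0-1)(l_0-2)\geq0 .$$
By (\ref{Ered}),
$$kl-n=h\hh(k_0l_0-n_0)\geq h(k_0-1)\geq k-|H(S)|.$$
Equality forces $\hh=1$, $l_0=2$ and $k_0=n_0-1$, so that $l=2$ and $k<n$. Conversely, if $l=2$ and $k<n$, then the zero set of $f$ is a single coset of $P$. So $H(S)=P$ and $k=n-h$, and equality holds. The rest follows by duality.
\end{proof}

\section{Shifting at random}\label{shi}

In this section $G$ is an arbitrary finite group of order $n$, written multiplicatively, and $\bE$ is an arbitrary field. The group acts on functions by $(xf)(y)=f(x^{-1}y)$. We fix a nonzero $f$ and put
$$S=\supp(f),\qquad k=|S|,\qquad C=\bE[G]f,\qquad l=\dim C.$$
The elements of $C$ are called {\em codewords}. A set $T$ {\em determines\/} a point $y$ if every codeword that vanishes on $T$ vanishes at $y$. A function is {\em matched\/} on $T$ if some codeword agrees with it on $T$.

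Shifting produces a sequence of points, none of which is determined by its predecessors. We take the points in random order, as is done for locally recoverable codes in \cite{tbf}.

\begin{lem}\label{Lpiv}
Let $T$ contain each point of $G$ independently with probability $p>0$.\\
(i) A given point fails to be determined by $T$ with probability at most $l/(pn)$.\\
(ii) For $W\subseteq G$, consider the codewords that vanish on $T\setminus W$. The space of their restrictions to $T$ has expected dimension at most $|W|l/n$.
\end{lem}
\begin{proof}
Give the points independent uniform labels in $[0,1]$, and let $T$ consist of the points with label at most $p$. Call $y$ a {\em pivot\/} if the points with smaller labels do not determine it. There are exactly $l$ pivots. Since $C$ is invariant under translation, each point is a pivot with probability $l/n$.

(i) If $y\in T$ and $T\setminus\{y\}$ does not determine $y$, then $y$ is a pivot. These two events are independent, and the first has probability $p$.

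(ii) The first point at which a nonzero codeword does not vanish is a pivot. So a codeword that vanishes on $T\setminus W$ and at all pivots in $W$ vanishes on $T$. The dimension is therefore at most the number of pivots in $W$.
\end{proof}

We now fix $K\geq1$ and consider a sequence of triples $(G,\bE,f)$ with $kl\leq Kn$ and $k\to\infty$. The index of the sequence is suppressed. Sets, points, functions and scalars may depend on it unless they are called {\em fixed}. Limits and $o(\cdot)$ are taken along a nonprincipal ultrafilter, and {\em eventually\/} means for all indices in some member of the ultrafilter. An event holds {\em whp\/} if its probability tends to $1$. We will use the following diagonal principle.
\begin{quote}
(D) If $\epsilon(j)\to0$ for every fixed positive integer $j$, and $J\to\infty$, then there are integers $j\leq J$ with $j\to\infty$ and $\epsilon(j)\to0$.
\end{quote}
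Indeed, one can take the largest $j\leq J$ with $\epsilon(j)\leq1/j$.

Put $\mu(A)=\lim|A|/k$, and call a function $\phi$ {\em null\/} if $\mu(\supp(\phi))=0$. Let $T_\lambda$ contain each point independently with probability $\lambda/k$. For this set, the two bounds in Lemma~\ref{Lpiv} are at most $K/\lambda$ and $K|W|/k$.

\begin{defi}
A function $\phi$ with $\mu(\supp(\phi))<\infty$ is a {\em virtual codeword\/} if, for every fixed $\lambda$, it is whp matched on $T_\lambda$. It is {\em exact\/} if, for every fixed $\lambda$ and every point $y$, it is whp matched on $T_\lambda\cup\{y\}$.
\end{defi}

Since $y$ may depend on the index, the convergence in the second condition is uniform in $y$. Both classes are closed under translations and under linear combinations with a fixed number of terms. Null functions are virtual codewords, and $f$ is exact.

\begin{exa}
Let $H_1,H_2$ be the coordinate axes of $\bZ_q\times\bZ_q$, where $q\to\infty$, and let $f=I_{H_1}-I_{H_2}$ over the complex numbers. Then $I_{H_1}$ is not a codeword, because its values do not sum to zero. But whp $T_\lambda\cup\{y\}$ misses some coset of $H_2$, and then a translate of $f$ matches $I_{H_1}$. So $I_{H_1}$ is an exact virtual codeword.
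\end{exa}

\begin{lem}\label{Lnull}
Suppose that $\phi(y)\neq0$ and that, for every fixed $\lambda$, the function $\phi$ is whp matched on $T_\lambda\cup\{y\}$. Then $\phi$ is not null. In particular, a null exact virtual codeword is eventually zero.
\end{lem}
\begin{proof}
If $\phi$ is null, then whp $T_\lambda$ misses its support, and the matching codeword shows that $T_\lambda$ does not determine $y$. For $\lambda>K$ this contradicts Lemma~\ref{Lpiv}(i).
\end{proof}

\begin{lem}\label{Ldim}
Let $r$ be fixed, let $\phi_1,\ldots,\phi_r$ be virtual codewords, and let $W$ be the union of their supports. If no nontrivial linear combination of the $\phi_i$ is null, then $r\leq K\mu(W)$. This applies in particular if the $\phi_i$ are exact and linearly independent.
\end{lem}
\begin{proof}
A nontrivial combination with smallest support is not null. So there is a fixed $\gamma>0$ such that eventually all nontrivial combinations have support of size at least $\gamma k$.

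We may assume that $T_\lambda$ contains $r$ independent copies of $T_{\lambda/r}$. Expose these one at a time. As long as the space of combinations vanishing on the exposed points is nonzero, the next copy lowers its dimension with probability at least $1-e^{-\lambda\gamma/r}$. So the $\phi_i$ are independent on $T_\lambda$ with probability at least $1-re^{-\lambda\gamma/r}$.

Whp all the $\phi_i$ are matched on $T_\lambda$, and the matching codewords vanish on $T_\lambda\setminus W$. Lemma~\ref{Lpiv}(ii) now gives $r(1-re^{-\lambda\gamma/r})\leq K\mu(W)$. Let $\lambda\to\infty$. The last assertion follows from Lemma~\ref{Lnull}.
\end{proof}

The next proof is a majority correction in the style of \cite{blr}.

\begin{lem}\label{Lcor}
Every virtual codeword $\phi$ differs from an exact one by a null function.
\end{lem}
\begin{proof}
By (D), choose $\lambda\to\infty$ with $2\lambda\leq k$ such that $\phi$ is whp matched on $T_{2\lambda}$. Let $T,T'$ be independent copies of $T_\lambda$. For each set on which $\phi$ is matched, choose a matching codeword; denote those for $T$ and $T'$ by $c_T$ and $c_{T'}$.

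Let $y$ be any point. Whp some codeword $c$ matches $\phi$ on $T\cup T'$, and each of $T,T'$ determines $y$. Then $c_T(y)=c(y)=c_{T'}(y)$. Since $c_T(y)$ and $c_{T'}(y)$ are independent and identically distributed, their most likely value $\tilde\phi(y)$ is taken whp, uniformly in $y$.

Let $B=\{y\mid\tilde\phi(y)\neq\phi(y)\}$. If $\mu(B)>0$, then whp $T'$ meets $B$. Choose $y\in T'\cap B$ depending only on $T'$. As $y$ is independent of $T$, we have whp $\tilde\phi(y)=c_T(y)=c(y)=\phi(y)$, a contradiction. Hence $\mu(B)=0$.

Finally, for fixed $\lambda_0$ we may take $T_{\lambda_0}\subseteq T$. Whp this set misses $B$, so whp $c_T$ matches $\tilde\phi$ on $T_{\lambda_0}\cup\{y\}$. Thus $\tilde\phi$ is exact.
\end{proof}

A virtual codeword $\phi$ that is not null is called {\em indecomposable\/} if, whenever $I_W\phi$ is a virtual codeword, one of $I_W\phi$ and $\phi-I_W\phi$ is null. The key step is that the translates of such a function through a common point overlap heavily.

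\begin{lem}\label{Lkey}
Let $\phi$ be an exact indecomposable virtual codeword whose support $A$ satisfies $\mu(A)\leq1$. Let $x_1,x_2,\ldots$ be independent and uniform in $A^{-1}$. Then
$$\lim_{r\to\infty}\ \lim\ \frac{1}{rk}\,\Ex\,|x_1A\cup\cdots\cup x_rA|=0,$$
where the inner limit is taken for fixed $r$.
\end{lem}
\begin{proof}
Put $\pi(y)=\Pr(y\in x_1A)$, so that $\sum_y\pi(y)=|A|$ and $\pi(1)=1$. For fixed $\delta>0$ let $M(\delta)=\lim k^{-1}\sum_{\pi(y)\geq\delta}\pi(y)$, and let $M=\sup_\delta M(\delta)$. By (D) there is $\delta^*\to0$ such that the set $W=\{y\mid\pi(y)\geq\delta^*\}$ satisfies $\lim k^{-1}\sum_{y\in W}\pi(y)\leq M$. Note that $1\in W$. Put
$$\omega(r)=\lim\frac1{rk}\,\Ex\,|W\cap(x_1A\cup\cdots\cup x_rA)|\leq 1 .$$
At most $|A|/\delta$ points have $\pi(y)\geq\delta$, and any point lies in the union with probability at most $r\pi(y)$. So $\omega(r)\leq 1/(\delta r)+M-M(\delta)$ for every fixed $\delta$, and hence $\omega(r)\to0$ as $r\to\infty$. It remains to prove that
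\begin{equation}\label{Edust}
\Ex\,|x_1A\setminus W|=o(k).
\end{equation}

Let $x_0$ be a further independent uniform element of $A^{-1}$. We claim that, for fixed $\lambda$, the function $I_W\cdot x_0\phi$ is whp matched on $T^+=T_\lambda\cup\{1\}$. Here the probability is over both $x_0$ and $T_\lambda$.

Fix $j$. For $1\leq i\leq j$ put $D_i=x_iA\setminus W$, and let $D_i'$ be the part of $D_i$ that lies in no other $D_{i'}$. For $i\neq i'$ we have
$$\Ex\,|D_i\cap D_{i'}|=\sum_{y\notin W}\pi(y)^2\leq\delta^*|A|=o(k),$$
so whp $T_\lambda$ misses all the sets $D_i\setminus D_i'$. Given $x_0,\ldots,x_j$ and $T_\lambda\cap W$, the events $T_\lambda\cap D_i'=\emptyset$ are independent, and eventually each has probability at least $\theta=e^{-2\lambda}$. Thin these events by independent coin flips so that each has probability exactly $\theta$. We obtain a set $J\subseteq\{1,\ldots,j\}$ with the following properties. It contains each index independently with probability $\theta$. It is independent of $x_0,\ldots,x_j$ and $T_\lambda\cap W$. Whp, $T_\lambda$ misses $D_i$ for all $i\in J$.

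Let $u_i$ be the restriction of $x_i\phi$ to $T^+\cap W$. Condition on $J$, and put $r=|J|+1$. The $r$ vectors $u_i$ with $i\in J\cup\{0\}$ are exchangeable. The number of them that lie outside the span of the others is at most their rank. This rank is at most the number of points of $T^+\cap W$ in the union of the corresponding sets $x_iA$. Therefore
$$\lim\ \Pr\big(u_0\notin\langle u_i\mid i\in J\rangle\ \big|\ J\big)\leq \frac1r+\lambda\omega(r).$$
Suppose that $u_0=\sum_{i\in J}\alpha_iu_i$ and that $T_\lambda$ misses $D_i$ for all $i\in J$. Then $\sum_{i\in J}\alpha_i\,x_i\phi$ agrees with $I_W\cdot x_0\phi$ on $T^+$. Since $\phi$ is exact, whp each $x_i\phi$ is matched on $T^+$. So the limiting probability that $I_W\cdot x_0\phi$ is not matched is at most $\Ex(1/r+\lambda\omega(r))$. Here $r-1$ is binomial with parameters $j$ and $\theta$, so the bound tends to $0$ as $j\to\infty$. This proves the claim.

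By (D), the claim also holds for some $\lambda\to\infty$. Suppose that (\ref{Edust}) fails. Then, for some fixed $\gamma>0$, at least a proportion $\gamma$ of the $x\in A^{-1}$ satisfy $|xA\setminus W|\geq\gamma k$. Among these we can choose one $x$ such that $\psi=I_W\cdot x\phi$ is whp matched on $T_\lambda\cup\{1\}$. The same then holds with any fixed value in place of $\lambda$. So $\psi$ is a virtual codeword, and since $\psi(1)\neq0$, it is not null by Lemma~\ref{Lnull}. The function $x\phi-\psi$ is not null either. This contradicts the indecomposability of $\phi$.
\end{proof}

\section{An inverse theorem for the Donoho-Stark uncertainty principle}\label{inv}

The inequality $k\dim\bE[G]f\geq n$ and its case of equality are known for all finite groups; see \cite{mes-pq,ggi,bwz}. Less has been known when $kl/n$ is merely bounded. For complex functions on groups of prime order, $k+l\geq n+1$ \cite{tao}, and Meshulam \cite{mes} deduced a bound for all abelian groups. The prime order inequality can fail in positive characteristic \cite{ekl}. There, Quader, Russell and Sundaram \cite{qrs} showed that $l=(1-o(1))n$ when $n$ is prime and $k$ is bounded.

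For complex functions on $\bZ_p\times\bZ_p$, Bir\'o and Lev \cite{bl} proved that $kl\geq3p(p-2)$ apart from explicit exceptions. They raised the problem of proving $kl\geq Kp^2$, for every $K$, unless $S$ or $N$ is covered by boundedly many cosets of proper subgroups. The next theorem solves this problem as a special case. In form it resembles the quantitative idempotent theorem of Green and Sanders \cite{gs}, but it involves no norms.

\begin{teor}[Inverse Donoho-Stark]\label{Tinv}
For every $K\geq1$ there is a constant $L$ with the following property. Let $G$ be any finite group and $\bE$ any field. Let $f:G\to\bE$ be nonzero, with support of size $k$, and suppose that $k\dim\bE[G]f\leq K|G|$. Then $f=\phi_1+\cdots+\phi_m$ with $m\leq K$, where for each $\phi_i$ there is a subgroup $H_i$ such that
$$k/L\leq|H_i|\leq 2k,\qquad |H_i\supp(\phi_i)|\leq2k,\qquad \dim\bE[H_i]\phi_i<2K .$$
\end{teor}

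We need Haussler's packing theorem \cite{hau}. Suppose that a family of subsets of a finite set $U$ has VC-dimension at most $d$, and that any two of its members differ in more than $\epsilon|U|$ points, where $0<\epsilon<1$. Then the family has at most $e(d+1)(2e/\epsilon)^d$ members. The idea of using this theorem to find almost periods of a set appears in \cite{afz}.

\begin{proof}[Proof of Theorem~\ref{Tinv}]
Suppose not, and take a counterexample for each $L=1,2,\ldots$. If $k\leq L$, the conclusion holds with $m=1$ and $H_1$ trivial. So $k\to\infty$, and Section~\ref{shi} applies.

Consider partitions $S=A_1\cup\cdots\cup A_m$, with $m$ fixed, such that every $I_{A_i}f$ is a virtual codeword and is not null. Lemma~\ref{Ldim} gives $\mu(A_i)\geq1/K$, so $m\leq K$. Take $m$ maximal. By Lemma~\ref{Lcor}, each $I_{A_i}f$ differs by a null function from an exact virtual codeword $\phi_i$, and $\phi_i$ is indecomposable by the maximality of $m$. The difference $f-\sum_i\phi_i$ is exact and null, so it is eventually zero. It now suffices to find, for each $\phi=\phi_i$ with support $A$, a subgroup $H$ such that
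\begin{equation}\label{Egoal}
\mu(H)>0,\qquad\text{and eventually}\qquad |HA|\leq2k,\quad \dim\bE[H]\phi<2K .
\end{equation}

Fix $r$. Eventually, all $x_1,\ldots,x_r\in G$ satisfy
$$\dim\langle x_1\phi,\ldots,x_r\phi\rangle\leq 1+K|x_1A\cup\cdots\cup x_rA|/k,$$
since otherwise a sequence of violating tuples would contradict Lemma~\ref{Ldim}. By Lemma~\ref{Lkey} we can fix $r$ so large that, for independent uniform $x_i\in A^{-1}$, the expected dimension is eventually at most $r/2$. By symmetry, $x_r\phi$ then lies in the span of the other translates with probability at least $1/2$. So there are $x_1,\ldots,x_{r-1}$ such that $V=\langle x_1\phi,\ldots,x_{r-1}\phi\rangle$ contains $x\phi$ for all $x$ in a set $X$ of size at least $|A|/2$.

The supports of the elements of $V$ lie in a set of size at most $r|A|$. They form a family of VC-dimension at most $\dim V<r$, because a shattered set of size $d$ yields $d$ independent functions. Choose a maximal subfamily of $\{xA\mid x\in X\}$ whose members pairwise differ in more than $k/(2K)$ points. By Haussler's theorem its size is bounded. Hence some member $x'A$ differs from $xA$ in at most $k/(2K)$ points for a positive proportion of the $x\in X$. All these elements $x'^{-1}x$ lie in
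$$B=\{z\in G\mid |zA\setminus A|\leq k/(2K)\},$$
so $\mu(B)>0$. Let $H$ be the subgroup generated by $B$.

We build up $\bE[H]\phi$ one dimension at a time, starting from $V'=\langle\phi\rangle$. Every element of $H$ is a product of elements of $B$. So if $V'\neq\bE[H]\phi$, there are $w\in H$ and $z\in B$ with $w\phi\in V'$ and $wz\phi\notin V'$. Adjoin $wz\phi$ to $V'$. This adds at most $|wzA\setminus wA|\leq k/(2K)$ points to the support of $V'$. When $\dim V'=d$, the support therefore has size at most $|A|+(d-1)k/(2K)$.

If the process eventually reaches a fixed dimension $d$, then Lemma~\ref{Ldim} gives $d\leq K+(d-1)/2$, that is, $d\leq2K-1$. So it stops with $\dim\bE[H]\phi\leq 2K-1$, and $|HA|\leq|A|+k-k/K$. Since $\mu(A)\leq1$, this proves (\ref{Egoal}).
\end{proof}

From here on we return to the setting of Section~\ref{pre}.

\begin{cor}\label{Cinv}
If $kl\leq Kn$, then $f$ is a sum of at most $4K^2L$ extremal functions $c\chi I_{a+H}$, each with $k/L\leq|H|\leq2k$.
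\end{cor}
\begin{proof}
Each $\phi_i$ is a sum of fewer than $2K$ eigenfunctions for the action of $H_i$. These lie in $\bE[H_i]\phi_i$, so they are supported on at most $2L$ cosets of $H_i$. On each coset, an eigenfunction is a multiple of a character.
\end{proof}

\begin{rem}
Conversely, a nonzero sum of $M$ extremal functions whose subgroups have orders within a factor $L'$ of each other satisfies $kl\leq M^2L'n$. So Corollary~\ref{Cinv} characterizes bounded $kl/n$.

If $n$ is prime, then either one of the subgroups is trivial and $k\leq L$, or all of them equal $G$ and $l\leq 4K^2L$. Hence $kl/n\to\infty$ as $\min(k,l)\to\infty$, uniformly in $\bE$.

For any $G$, either all the subgroups are proper, so that $S$ is covered by $4K^2L$ cosets of proper subgroups, or $k\geq n/2$ and $l\leq2K$. For $G=\bZ_p\times\bZ_p$ this is the statement sought in \cite{bl}.
\end{rem}

\section{The optimal sharpening of the Donoho-Stark uncertainty principle}\label{opt}

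We need three more lemmas. Estimates like the first are known for cyclic groups \cite{can,qrs}.

\begin{lem}\label{Lzero}
For all $t$ and $\epsilon>0$ there is $M$ with the following property. If the differences $x_i-x_j$, $i\neq j$, of $x_1,\ldots,x_t\in G$ have order at least $M$, and $c_1,\ldots,c_t$ are not all zero, then $R(\chi)=\sum_jc_j\chi(x_j)$ vanishes for at most $\epsilon n$ characters $\chi$.
\end{lem}
\begin{proof}
Let $\gamma_t(M)$ be the supremum of the proportion of zeros, so that $\gamma_1(M)=0$. Let $t\geq2$, assume that $c_1\neq0$, and let $Z$ be the zero set of $R$. For $\eta\in\Ghat$, the function $R(\chi+\eta)-\eta(x_t)R(\chi)$ involves only $x_1,\ldots,x_{t-1}$ and vanishes on $Z\cap(Z-\eta)$. Its first coefficient is nonzero unless $\eta(x_1-x_t)=1$. Averaging over $\eta$ gives $\gamma_t(M)^2\leq\gamma_{t-1}(M)+1/M$, and the lemma follows by induction.
\end{proof}

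We again consider sequences along an ultrafilter, now without assuming that $k\to\infty$. A sequence of positive integers is either bounded, and then eventually constant, or tends to infinity.

Let $Y\subseteq G$ have bounded size, and let $\Delta$ be the subgroup generated by those differences of elements of $Y$ that have bounded order. Then $|\Delta|$ is bounded. The cosets of $\Delta$ divide $Y$ into {\em classes\/} $Y_1,\ldots,Y_t$, and $\Delta$ is generated by the differences within the classes. If $Y-Y$ generates $G$ and $|G|\to\infty$, then $t\geq2$. Choose $y_j\in Y_j$. For a function $g$ supported in $Y$, define its {\em parts\/} $g_j:\Delta\to\bE$ by $g_j(d)=g(y_j+d)$, and put
$$\bar N(g)=\bigcup_j\supp(\hat g_j)\subseteq\hat\Delta .$$

\begin{lem}\label{Lden}
The characters in $\supp(\hat g)$ restrict to elements of $\bar N(g)$, and
$$|\supp(\hat g)|=\big(|\bar N(g)|/|\Delta|+o(1)\big)\,|G| .$$
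\end{lem}
\begin{proof}
If $\chi$ restricts to $\eta\in\hat\Delta$, then
\begin{equation}\label{Eparts}
\hat g(\chi)=\sum_j\hat g_j(\eta)\chi(-y_j).
\end{equation}
This gives the first claim. For $i\neq j$, the order of $y_i-y_j$ in $G/\Delta$ tends to infinity. Apply Lemma~\ref{Lzero} in $G/\Delta$ to each coset of $\Delta^\perp$ that lies over $\bar N(g)$.
\end{proof}

\begin{lem}\label{Lspec}
A reduced function $f$ satisfies $(k+2)(l+2)\geq4n$ in each of the following cases.\\
(i) $S$ meets exactly two cosets of a subgroup $H$, and $N$ meets exactly two cosets of $H^\perp$.\\
(ii) $f$ is a sum of two extremal functions.
\end{lem}
\begin{proof}
(i) Lemma~\ref{Lbin} and its dual give $k\geq2|H|-2$ and $l\geq2|H^\perp|-2$.

(ii) Let $H_1,H_2$ be the two subgroups, and put $k'=|H_1|+|H_2|$ and $l'=n/|H_1|+n/|H_2|$. Then $k'l'\geq4n$. If the supports of the two summands are disjoint, then $k=k'$. If they meet, then $G=H_1+H_2$ because $f$ is reduced, so $|H_1\cap H_2|=k'/l'$. By Lemma~\ref{Lbin} with $H=H_1\cap H_2$, the function $f$ has at most one zero where the supports meet. So $k\geq k'-k'/l'-1$.

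Dually, either $l=l'$, or the supports of the two transforms meet, in which case $H_1\cap H_2=\{0\}$ and $l\geq l'-l'/k'-1$.

If neither pair of supports meets, we are done. If both pairs meet, then $k'=l'$, so $k\geq k'-2$ and $l\geq l'-2$. If only one pair meets, say the first, then since $l'\geq2$,
$$(k+2)(l+2)\geq k'(1-1/l')(l'+2)\geq k'l' .\qedhere$$
\end{proof}

\begin{teor}[Optimal Donoho-Stark]\label{Tmain}
There is an absolute constant $n^*$ with the following property. Let $G$ be a finite abelian group, let $\bE$ be a field as in Section~\ref{pre}, and let $f:G\to\bE$ be nonzero with $|G|/(h\hh)\geq n^*$. Then
$$\big(|\supp(f)|+2h\big)\big(|\supp(\hf)|+2\hh\big)\geq4|G| .$$
\end{teor}
\begin{proof}
By (\ref{Ered}) it suffices to treat reduced functions. Suppose that there is a sequence of reduced functions with $n\to\infty$ and
\begin{equation}\label{Ebad}
(k+2)(l+2)<4n .
\end{equation}
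By duality we may assume that $k$ is bounded or that both $k$ and $l$ tend to infinity.

\medskip\noindent{\em Case 1: $k$ is bounded.}
Take $Y=S$ above, so that $t\geq2$. Let the parts $f_1,\ldots,f_t$ have supports of sizes $k_1\leq\cdots\leq k_t$, and put $a=|\Delta|$ and $\bar l=|\bar N(f)|$. Lemma~\ref{Lden} and (\ref{Ebad}) give $(k+2)\bar l\leq4a$.

The parts generate an ideal $\bar C$ of $\bE[\Delta]$ with basis $\bar N(f)$. This set contains the restrictions of the characters in $N$, so its differences generate $\hat\Delta$, and Lemma~\ref{Lcov} applies to $\bar C$.

Put $p=k_1+1$ and $q=k_t+1$. The ideal generated by $f_1$ has dimension $r\geq a/k_1>a/p$. Extend a basis of it consisting of translates of $f_1$ to a basis of $\bar C$, using translates of the other parts. Lemma~\ref{Lcov} gives $rp+(\bar l-r)q\geq2a$, so
$$\bar l q\geq2a+r(q-p)\geq a(p+q)/p .$$
Consequently
$$4a\geq(k+2)\bar l\geq(p+q)\bar l\geq a(p+q)^2/(pq)\geq4a .$$
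Equality holds throughout, so $t=2$, $k_1=k_2$ and $p\bar l=2a$.

Let $z$ be the size of $\supp(\hf_1)\cap\supp(\hf_2)$. By (\ref{Eparts}) and the dual of Lemma~\ref{Lbin}, the function $\hf$ has at most one zero over each character in this intersection. It has no zeros over the other characters in $\bar N(f)$. Hence $l\geq\bar ln/a-z$ and $(k+2)(l+2)\geq4n+2p(2-z)$. So $z\geq3$ by (\ref{Ebad}).

Since $p\bar l=2a$, every basis of $\bar C$ that consists of translates of $f_1$ and $f_2$ gives equality in Lemma~\ref{Lcov}. So the translates of $f_1$ and $f_2$ that are nonzero at $0$ span a space $D$ of dimension at most two.

Take distinct $\eta,\eta'\in\supp(\hf_1)\cap\supp(\hf_2)$. They differ at some $s-s'$ with $s,s'$ in the support of the same part, say $f_1$, because such differences generate $\Delta$. Then $\tau_{-s}f_1$ and $\tau_{-s'}f_1$ are independent, so they span $D$. But $D$ contains a translate of $f_2$. It follows that $f_1$ alone generates $\bar C$, and that $\supp(f_1)-\supp(f_1)$ generates $\Delta$. Thus $f_1$ is reduced on $\Delta$, with $(k_1+1)\bar l=2a$. Theorem~\ref{Ttwo} gives $\bar l\leq2$, contradicting $\bar l\geq z\geq3$.

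\medskip\noindent{\em Case 2: $k,l\to\infty$.}
By Corollary~\ref{Cinv} with $K=4$, the function $f$ is a sum of boundedly many extremal functions, whose subgroups have orders within a bounded factor of $k$. Call two of these subgroups equivalent if their intersection has bounded index in both. Add up the terms in each equivalence class and discard the sums that vanish. We obtain $f=\phi_1+\cdots+\phi_m$ with all $\phi_i\neq0$.

Let $H_i$ be the intersection of the subgroups in the $i$-th class. Then $\supp(\phi_i)$ lies in boundedly many cosets of $H_i$, and $\supp(\hat\phi_i)$ lies in boundedly many cosets of $H_i^\perp$. For $i\neq j$,
$$|H_i\cap H_j|=o(k),\qquad |H_i^\perp\cap H_j^\perp|=\frac{n|H_i\cap H_j|}{|H_i||H_j|}=o(n/k)=o(l).$$
Hence $\sum_i|\supp(\phi_i)|\leq k+o(k)$ and $\sum_i|\supp(\hat\phi_i)|\leq l+o(l)$. By Cauchy-Schwarz,
$$\sum_{i=1}^m\sqrt{|\supp(\phi_i)||\supp(\hat\phi_i)|/n}\leq2+o(1).$$
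By Corollary~\ref{Cgap}(i), each term is $1$ or at least $\sqrt{4/3}$. So either $m=1$, or $f$ is a sum of two extremal functions. Lemma~\ref{Lspec}(ii) excludes the latter.

So $m=1$. Put $H=H_1$; both $|H|$ and $|G/H|$ tend to infinity. The set $\Psi$ of restrictions to $H$ of the characters in $N$ has bounded size. Replace $H$ by the common kernel of those differences of elements of $\Psi$ that have bounded order. This is a subgroup of bounded index, and afterwards all nonzero differences of elements of $\Psi$ have order tending to infinity.

Extend each $\psi\in\Psi$ to a character $\chi_\psi$ of $G$, and write
$$f=\sum_{\psi\in\Psi}\chi_\psi\, g_\psi,$$
where the $g_\psi$ are nonzero functions on $G/H$. The union $Y$ of their supports is the image of $S$ in $G/H$, and its size $u$ is bounded. Lemma~\ref{Lzero}, applied in $\hat H$, gives $k=(u+o(1))|H|$. Also $l=\sum_\psi|\supp(\hat g_\psi)|$.

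Form $\Delta\subseteq G/H$ and the classes $Y_1,\ldots,Y_t$ of $Y$, with $Y_1$ a smallest class. Since $f$ is reduced, $t\geq2$ and $|\Psi|\geq2$. Put $\beta_\psi=|\bar N(g_\psi)|/|\Delta|$. Lemma~\ref{Lden} and (\ref{Ebad}) give $u\sum_\psi\beta_\psi\leq4$.

Whenever the part $g_{\psi,j}$ is nonzero, the Donoho-Stark principle on $\Delta$ gives
\begin{equation}\label{Ebeta}
\beta_\psi\geq\frac{|\supp(\hat g_{\psi,j})|}{|\Delta|}\geq\frac1{|\supp(g_{\psi,j})|}\geq\frac1{|Y_j|}.
\end{equation}
Some $g_{\psi,1}$ is nonzero, and every class has size at most $u-|Y_1|$. Therefore
$$4\geq\frac u{|Y_1|}+(|\Psi|-1)\frac u{u-|Y_1|}\geq4 .$$
It follows that $|\Psi|=t=2$, that $|Y_1|=|Y_2|=u/2$, and that $\beta_\psi=2/u$ for both $\psi$. So equality holds throughout (\ref{Ebeta}). Every nonzero part $g_{\psi,j}$ is thus extremal. Its support $Y_j-y_j$ is a subgroup $\Delta_j$ of $\Delta$, and $\bar N(g_\psi)$ is a coset of the annihilator of $\Delta_j$ in $\hat\Delta$.

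If each $g_\psi$ has only one nonzero part, then $f$ is a sum of two extremal functions, contrary to Lemma~\ref{Lspec}(ii). Otherwise $\Delta_1=\Delta_2=\Delta$, and each $\bar N(g_\psi)$ is a single character. Let $H'$ be the preimage of $\Delta$ in $G$. Then $S$ meets exactly two cosets of $H'$, and $N$ meets exactly two cosets of $H'^\perp$. This contradicts Lemma~\ref{Lspec}(i).
\end{proof}

\begin{rem}
We have $h\leq|H(S)|$ and $\hh\leq|H(N)|$. So with the absolute constant $c=2\sqrt{n^*}$, {\em every\/} nonzero $f$ satisfies
$$(k+c|H(S)|)(l+c|H(N)|)\geq4n .$$
Indeed, if $n/(h\hh)<n^*$, then already $c^2h\hh>4n$.
\end{rem}

\begin{exa}\label{Xsharp}
Let $G=\bZ_a\times\bZ_b$ with $a,b\geq3$, let $\xi$ be a primitive $a$-th root of unity, and put
$$f(x,y)=(1-\xi^x)\big(I_{\{0\}}(y)-I_{\{1\}}(y)\big).$$
Identifying $\Ghat$ with $G$, we have $S=(\bZ_a\setminus\{0\})\times\{0,1\}$ and $N=\{0,1\}\times(\bZ_b\setminus\{0\})$. So $f$ is reduced, $k=2a-2$, $l=2b-2$, and $(k+2)(l+2)=4n$. In Theorem~\ref{Tmain}, the constant $4$ therefore cannot be raised and neither constant $2$ can be lowered. For comparison, (\ref{Efhx}) gives only $kl\geq n+\max(k,l)-1$ for these functions.
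\end{exa}

\begin{exa}\label{Xsmall}
On $G=\bZ_3^3$, let $f(x)=(-1)^{x_1+x_2+x_3}$ for $x\in\{0,1\}^3$ and $f(x)=0$ otherwise. Then $N=\{1,2\}^3$, the function $f$ is reduced, and $k=l=8$. Here $(k+2)(l+2)=100<108=4n$. So the hypothesis involving $n^*$ cannot be removed from Theorem~\ref{Tmain}.
\end{exa}

\section{Conclusion}\label{con}

We have shown that, apart from finitely many triples $(n,k,l)$, reduced functions satisfy $(k+2)(l+2)\geq4n$, and that this bound is best possible. The weaker bound $(k+1)l\geq2n$ holds without exception and settles the equality cases of (\ref{Efhx}). The inverse theorem describes all functions for which $kl/n$ is bounded.

Our proof of the inverse theorem is qualitative. We have obtained no explicit bound for $L$ or $n^*$, and hence no complete list of exceptions like Example~\ref{Xsmall}. It would be interesting to find this list, and to decide whether $L$ can be taken polynomial in $K$.

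\end{document}
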